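\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage{a4}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Dirichlet spectral data on a hypersurface]
{Dirichlet spectral data on a separating hypersurface: non-uniqueness and analytic uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krupchyk, Kurylev and Lassas asked whether a closed Riemannian manifold is
determined by its Laplace eigenvalues and the restrictions of the normalized
eigenfunctions to a connected hypersurface $\Sigma$ that divides it into two
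parts. They also asked whether the spectral hypothesis in their theorem for
disconnected $\Sigma$ can be dropped. We answer both questions in the negative,
the first in every dimension $m\ge3$ and the second in every dimension $m\ge2$.
The counterexamples are real-analytic and arbitrarily close to a flat metric,
and they also have the same Neumann spectral data. We then show that in the
real-analytic class such a failure requires a topological obstruction on both
sides of $\Sigma$. Uniqueness holds, with no generic assumption, as soon as
$\pi_1(\Sigma)$ maps onto the fundamental group of one side. In the
counterexamples its image has index two on each side. The positive result rests
on a theorem for smooth metrics: the data determine the Taylor series of the
metric on $\Sigma$ up to reflection.
\end{abstract}

\maketitle

\section{Introduction and main results}

This paper is about the spectral information that determines a closed connected
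Riemannian manifold $(M,g)$. The eigenvalues $\la_j$ of $-\Delta_g$ are not
enough, as the examples of Milnor \cite{Mil} and Sunada \cite{Sun} show. The
same is true in Kac's problem for plane domains \cite{Kac,GWW}. For manifolds
with boundary, it suffices to add the boundary data of the normalized
eigenfunctions $\phi_j$. This solution of the Gel'fand problem is due to
Belishev and Kurylev \cite{BK} and uses Tataru's unique continuation theorem
\cite{Tat}; see also \cite{KKL}.

On a closed manifold, the natural substitute for the boundary is a hypersurface
$\Sigma=\p S$, where $S\subset M$ is open. Krupchyk, Kurylev and Lassas
\cite{KrKL} proved that the \emph{Cauchy spectral data}
$(\la_j,\phi_j|_\Sigma,\p_\nu\phi_j|_\Sigma)$ determine $(M,g)$. They also
studied the \emph{Dirichlet spectral data}
\begin{equation}\label{data}
\{\Sigma,\ (\la_j,\phi_j|_\Sigma)_{j=1}^\infty\},
\end{equation}
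which are what one obtains from point sources and receivers placed on $\Sigma$.
They showed that \eqref{data} determine $(M,g)$ if $S=S_1\cup S_2$ with
$\overline{S_1}\cap\overline{S_2}=\emptyset$, provided that the Dirichlet spectra
of $S_1$, $S_2$ and of the complements of $S_1$, $S_2$, $S$ are pairwise
disjoint. Two questions were left open in \cite[Remark 5.3]{KrKL}.

\begin{itemize}
\item[(Q1)] Can the condition on the spectra be removed?
\item[(Q2)] Do the data \eqref{data} determine $(M,g)$ when $\Sigma=\p S$ is
connected?
\end{itemize}

Later work has mainly concerned data on open sets. There are results on
uniqueness \cite{HLOS}, stability \cite{BKL}, non-smooth spaces \cite{HL} and
incomplete data \cite{FK}. For sources and receivers in disjoint open sets,
uniqueness holds under a lower bound for the eigenfunctions \cite{LNOY}, but not
in general \cite{Yl}. Data on the diagonal of $M\times M$ are treated in
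\cite{WWX}. These results do not apply to \eqref{data}, because a wave may
vanish on a hypersurface without vanishing near it. In effect, \eqref{data} give
only the \emph{sum} of the Dirichlet-to-Neumann maps of the two sides of
$\Sigma$.

We use the following conventions. The manifolds $M$, $M'$ are closed, connected
and of dimension $m\ge2$. Hypersurfaces are smooth and embedded, and
eigenfunctions are real and orthonormal. A hypersurface $\Sigma$
\emph{separates} $M$ if it is compact and connected and $M\setminus\Sigma$ has
two components. Their closures are the \emph{sides} of $\Sigma$. We say that
$(M,g)$ and $(M',g')$ \emph{have the same Dirichlet spectral data on $\Sigma$} if
$\Sigma$ is embedded in both, $\la_j=\la_j'$, and $\phi_j|_\Sigma=\phi'_j|_\Sigma$
for some bases of eigenfunctions. Having the same \emph{Neumann spectral data} is
defined in the same way, with $\p_\nu\phi_j$ in place of $\phi_j$.

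Our first result answers both questions.

\begin{thm}\label{thm1}
For every $m\ge3$ there are a flat $m$-manifold $(M,g_0)$, a real-analytic
hypersurface $\Sigma$ separating $M$, and real-analytic metrics $g_\e,g'_\e$
tending to $g_0$ in $C^\infty$ as $\e\to0$, such that for all small $\e>0$
\begin{itemize}
\item[(a)] $(M,g_\e)$ and $(M,g'_\e)$ have the same Dirichlet spectral data and
the same Neumann spectral data on $\Sigma$;
\item[(b)] $(M,g_\e)$ and $(M,g'_\e)$ are not isometric.
\end{itemize}
For every $m\ge2$ the same holds with $\Sigma=\p S_1\cup\p S_2$, where $S_1,S_2$
are connected open sets with disjoint closures.
\end{thm}

The bases used for the two kinds of data in (a) are different. Thus the theorem
of \cite{KrKL} on Cauchy data depends on knowing which normal derivative goes
with which trace.

The other two results restrict how uniqueness can fail. Near a point of $\Sigma$
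we write $g=dr^2+h(r,x)$ and $g'=dr^2+h'(r,x)$, where $x\in\Sigma$ and $r$ is the
signed distance to $\Sigma$.

\begin{thm}\label{thm2}
Let the smooth manifolds $(M,g)$ and $(M',g')$ have the same Dirichlet spectral
data on a hypersurface $\Sigma$, not necessarily compact. Then, for every
$p\in\Sigma$, the Taylor series of $h'(r,x)$ at $(0,p)$ equals that of $h(r,x)$
or that of $h(-r,x)$.
\end{thm}

\begin{thm}\label{thm3}
Let the real-analytic manifolds $(M,g)$ and $(M',g')$ have the same Dirichlet
spectral data on a connected smooth hypersurface $\Sigma$. Then their universal
covers are isometric. Moreover, there is an isometry $M\to M'$ equal to the
identity on $\Sigma$ in each of the following cases:
\begin{itemize}
\item[(i)] $\Sigma$ is not a real-analytic submanifold of $M$;
\item[(ii)] $M$ is simply connected;
\item[(iii)] $\Sigma$ separates $M$ and $M'$, and
$\pi_1(\Sigma)\to\pi_1(\overline S)$ is onto for at least one side $\overline S$
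of $\Sigma$ in $M$.
\end{itemize}
\end{thm}

Case (iii) includes every hypersurface that bounds a ball and every Heegaard
surface. It cannot be relaxed to allow index two, since in the first part of
Theorem \ref{thm1} the image of $\pi_1(\Sigma)$ has index two on both sides.

The starting point for Theorem \ref{thm1} is a classical fact about Hill's
equation: the periodic potentials $q(x)$ and $q(-x)$ have the same periodic and
Dirichlet spectra; see \cite{Tru}. One-dimensional isospectrality and separation
of variables were used by Daud\'e, Kamran and Nicoleau \cite{DKN} to obtain
non-uniqueness for disjoint boundary data at a fixed frequency. In our problem
there is a further difficulty. To get a connected separating hypersurface from a
periodic structure, one has to divide by isometries reversing $x$. For a warped
product this forces the profile to be even, and then nothing is gained by
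reflecting it. We use instead a metric of St\"ackel type \cite{Eis}, for which
reversing $x$ is an isometry only when combined with the exchange of the other
two coordinates.

The proof of Theorem \ref{thm2} uses the symbol calculus of Lee and Uhlmann
\cite{LU}. There, each new normal derivative of the metric enters the symbol
linearly. Here the linear terms in the odd derivatives cancel between the two
sides, and we recover these derivatives from quadratic terms. When the second
fundamental form does not vanish, a related determination from distances is
given in \cite{LSU}. Analytic continuation from the boundary, as in Theorem
\ref{thm3}, goes back to \cite{LU,LaU}.

Section \ref{sec_aux} collects the facts that we use. The counterexamples are
constructed in Section \ref{sec_non}. Theorems \ref{thm2} and \ref{thm3} are
proved in Sections \ref{sec_taylor} and \ref{sec_an}. Section \ref{sec_rem}
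contains further comments and the questions that remain open.

\section{Auxiliary results}\label{sec_aux}

\subsection{Spectral projections}
Let
\[
K_\la(p,q)=\sum_{\la_j=\la}\phi_j(p)\phi_j(q)
\]
be the kernel of the projection onto an eigenspace.

\begin{lem}\label{lem_gram}
Let $(M,g)$ and $(M',g')$ be isospectral. If $K_\la=K'_\la$ on
$\Sigma\times\Sigma$ for all $\la$, they have the same Dirichlet spectral data.
If $\p_{\nu(p)}\p_{\nu(q)}K_\la=\p_{\nu(p)}\p_{\nu(q)}K'_\la$ there, they have the
same Neumann spectral data.
\end{lem}

\begin{proof}
Let $\la$ have multiplicity $d$. The vectors $(\phi_j(p))_{\la_j=\la}\in\R^d$,
$p\in\Sigma$, have the same scalar products as the vectors
$(\phi'_j(p))_{\la_j=\la}$. Hence one family is the image of the other under an
orthogonal matrix, which we use to change the basis. The same argument applies
to the normal derivatives.
\end{proof}

Conversely, the data \eqref{data} determine the dimension and the volume, by
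Weyl's law. They also determine the heat kernel on $\Sigma\times\Sigma$. By
Varadhan's formula they therefore determine the metric induced on $\Sigma$; see
\cite[Section 2.3]{KrKL}.

\subsection{The single-layer operator}
Let $\Sigma=\p S$ and $\la<0$. For $f\in C^\infty(\Sigma)$, the function
$u=(-\Delta_g-\la)^{-1}(f\delta_\Sigma)$ belongs to $H^1(M)$, and its trace is
\begin{equation}\label{single}
\mathcal S_\la f=\sum_j\frac{(f,\phi_j)_{L^2(\Sigma)}}{\la_j-\la}\,\phi_j|_\Sigma ,
\end{equation}
with convergence in $H^{1/2}(\Sigma)$. Let $\Lambda^\pm_\la$ be the
Dirichlet-to-Neumann maps of $-\Delta_g-\la$ on $\overline S$ and
$M\setminus S$, each defined with its outward normal. The jump relation for
$\p_\nu u$ reads
\begin{equation}\label{sum}
(\Lambda^+_\la+\Lambda^-_\la)\,\mathcal S_\la=I .
\end{equation}
The sum is positive definite, so it is the inverse of $\mathcal S_\la$.

We shall use the solution of the Gel'fand problem in the following form
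\cite{BK,KKL}. If two compact connected Riemannian manifolds with the same
non-empty boundary have the same Dirichlet-to-Neumann maps $\Lambda_\la$ for all
$\la<0$, then there is an isometry between them that fixes the boundary.

\subsection{Real-analytic manifolds}
Let $(M,g)$ and $(M',g')$ be real-analytic. We need three standard facts.

\begin{itemize}
\item[(A1)] Let $\Psi$ be a smooth local diffeomorphism such that $\Psi^*g'-g$
vanishes to infinite order at $p$. Then
$\Phi=\exp_{\Psi(p)}\circ\, d\Psi_p\circ\exp_p^{-1}$ is an isometry near $p$ with
the same Taylor series at $p$ as $\Psi$. Indeed, in geodesic coordinates the two
metrics are analytic and have the same Taylor series.
\item[(A2)] An isometry between small balls of $M$ and $M'$ continues
analytically along every path in $M$. The result depends only on the homotopy
class of the path \cite[Ch.~VI, \S6]{KN}.
\item[(A3)] A germ of a smooth hypersurface contained in the zero set of a
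non-zero real-analytic function is real-analytic
\cite[Ch.~VI, Proposition 3.11]{Mal}.
\end{itemize}

\section{Manifolds with the same spectral data. Theorem \ref{thm1}}\label{sec_non}

\subsection{An exchange identity}
Let $T=(\R/L\Z)\times F$, where $F$ is a closed manifold, and write its points as
$(x,w)$. We call a metric $g$ on $T$ \emph{separable} if $dV_g=\rho\,dx\,d\mu(w)$
for a positive function $\rho$ on $T$ and a smooth positive measure $\mu$ on $F$,
and if for every $\la<0$
\[
\rho\,(-\Delta_g-\la)=-\p_x^2+A_\la(x).
\]
Here the $A_\la(x)$ are required to be symmetric differential operators in
$L^2(F,\mu)$ with a common orthonormal basis of smooth real eigenfunctions. The
basis may depend on $\la$, but not on $x$.

\begin{lem}\label{lem_exchange}
If $g$ is separable, then for every eigenvalue $\la$
\begin{equation}\label{exchange}
K_\la(x,w;x',w')=K_\la(x',w;x,w').
\end{equation}
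\end{lem}

\begin{proof}
Let $\langle\cdot,\cdot\rangle$ denote the scalar product for $dx\,d\mu$. Take real
$f,\tilde f\in C^\infty(\R/L\Z)$ and $\chi,\tilde\chi\in C^\infty(F)$. For $\la<0$,
let $u$ solve $(-\p_x^2+A_\la)u=f\otimes\chi$, that is,
$(-\Delta_g-\la)u=\rho^{-1}f\otimes\chi$. Then
\begin{equation}\label{form}
\langle u,\tilde f\otimes\tilde\chi\rangle=
\sum_j\frac{\langle f\otimes\chi,\phi_j\rangle
\langle \tilde f\otimes\tilde\chi,\phi_j\rangle}{\la_j-\la}.
\end{equation}
On the other hand, let $A_\la(x)e_k=V_k(x)e_k$, and let $\chi_k,\tilde\chi_k$ be
the coefficients of $\chi,\tilde\chi$ in the basis $(e_k)$. The operator
$-\p_x^2+V_k$ is positive definite, because $-\Delta_g-\la$ is. Expanding $u$ in
this basis, we find that \eqref{form} equals
\[
\sum_k\chi_k\tilde\chi_k\int \tilde f\,(-\p_x^2+V_k)^{-1}f\,dx .
\]
This is symmetric in $f$ and $\tilde f$. The right-hand side of \eqref{form} is
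meromorphic in $\la$, so its residues are symmetric as well. This is
\eqref{exchange}.
\end{proof}

\subsection{From the exchange identity to the spectral data}
Suppose that $L$ is an integer, and put
\[
t(x,w)=(x+1,w),\qquad s(x,w)=(-x,w).
\]

\begin{lem}\label{lem_data}
Let $g$ be a separable metric on $T$ with $t^*g=g$, and let $g'=s^*g$. Suppose
that, at the points with $x\in\Z$, we have $g=g'$ and $\p_x$ is orthogonal to
$F$. Let $G$ be a finite group of isometries of $g$ that acts freely, and whose
elements have the form
\[
\gamma(x,w)=(\pm x+n,\varphi(w)),\qquad n\in\Z .
\]
Assume that the image $\Sigma$ of $\{x\in\Z\}$ in $M=T/G$ is two-sided. Then $G$
preserves $g'$, and $(M,g)$, $(M,g')$ have the same Dirichlet spectral data and
the same Neumann spectral data on $\Sigma$.
\end{lem}

\begin{proof}
We have $s\gamma s=t^{-2n}\gamma$, which is an isometry of $g$. Hence $\gamma$
preserves $g'$.

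We first show that the quotients are isospectral. Let $E$ and $E'=s^*E$ be the
eigenspaces of $g$ and $g'$ on $T$ for an eigenvalue $\la$. The multiplicity of
$\la$ for $(M,g)$ is $|G|^{-1}\sum_\gamma\tr(\gamma^*|E)$, and similarly for
$g'$. Since $\tr(\gamma^*|E')=\tr((s\gamma s)^*|E)$, it is enough to prove that
$\gamma$ and $s\gamma s$ have the same trace on $E$.

If $\gamma$ reverses $x$, then $s\gamma s=t^{-n}\gamma t^n$, and the claim is
clear. Otherwise, \eqref{exchange} and the invariance of $K_\la$ under $t$ give
\[
K_\la(x,w;x+n,\varphi w)=K_\la(x+n,w;x,\varphi w)=K_\la(x,w;x-n,\varphi w).
\]
The integrals of the first and last expressions over $(T,g)$ are the two traces.

Next let $k,n\in\Z$. Using in turn the definition of $g'$, the translation
$t^{k+n}$, and \eqref{exchange}, we obtain
\begin{align*}
K'_\la(k+r,w;n+r',w')&=K_\la(-k-r,w;-n-r',w')\\
&=K_\la(n-r,w;k-r',w')\\
&=K_\la(k-r',w;n-r,w').
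\end{align*}
Set $r=r'=0$, either directly or after applying $\p_r\p_{r'}$. It follows that
\begin{equation}\label{equal}
K'_\la=K_\la,\qquad \p_x\p_{x'}K'_\la=\p_x\p_{x'}K_\la
\qquad\text{for } x,x'\in\Z .
\end{equation}
The projection kernel of $(M,g)$ lifts to $\sum_{\gamma\in G}K_\la(p,\gamma q)$,
and likewise for $g'$. Each $\gamma$ preserves $\{x\in\Z\}$ and maps $\p_x$ to
$\pm\p_x$. On this set the unit normals of $g$ and $g'$ are the same multiple of
$\p_x$. Thus \eqref{equal} gives both hypotheses of Lemma \ref{lem_gram}.
\end{proof}

\subsection{The metrics in dimension three}
Let
\[
\beta(\theta)=\sin2\pi\theta+\sin4\pi\theta,\qquad a=\e\beta,\qquad b=1+\e\beta,
\qquad 0<\e<\tfrac14 .
\]
On $\R^3$ consider the positive functions
\[
P=b(y)-a(x),\qquad Q=b(z)+a(x),\qquad R=b(y)+b(z),
\]
and the metric
\begin{equation}\label{metric}
g_\e=PQ\,dx^2+PR\,dy^2+QR\,dz^2 .
\end{equation}
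Since $a$ is odd, $g'_\e=s^*g_\e$ is obtained by replacing $a$ with $-a$. The two
metrics agree where $x\in\Z$. Both tend to $g_0=dx^2+2dy^2+2dz^2$ as $\e\to0$.

Fix an integer $N\ge1$. Let $\mathcal L\subset\Z^3$ be the lattice generated by
\[
(0,1,1),\qquad (0,3,-3),\qquad (2N,1,-1),
\]
and let
\[
\gamma(x,y,z)=(1-x,\ z+1,\ y).
\]
The linear part of $\gamma$ preserves $\mathcal L$, and $\gamma^2$ is the
translation by $(0,1,1)$. Hence $\mathcal G=\mathcal L\cup\gamma\mathcal L$ is a
group. It acts freely, because the elements of $\gamma\mathcal L$ change $y+z$ by
an odd integer. The map $\gamma$ exchanges $P$ with $Q$ and $dy$ with $dz$, and it
fixes $R$. Therefore $\mathcal G$ preserves $g_\e$. We put
\[
M=\R^3/\mathcal G .
\]
The normal subgroup $6N\Z\times6\Z\times6\Z$ lies in $\mathcal L$. So $M=T/G$,
where $T=(\R/6N\Z)\times F$, $F=(\R/6\Z)^2$, and $G$ is a finite group of the
form required in Lemma \ref{lem_data}.

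The group $\mathcal G$ acts on $x$ through the reflections in the points of
$\frac12+N\Z$. Thus $x$ induces a map $\pi:M\to[\frac12,N+\frac12]$. The image of
$\{x\in\Z\}$ is the union of the tori
\[
\Sigma_k=\pi^{-1}(k)\cong\R^2/\langle(1,1),(3,-3)\rangle,\qquad k=1,\dots,N .
\]
Each $\Sigma_k$ separates $M$. Each of its sides is the quotient of
$\Sigma_k\times[-1,1]$ by a free involution exchanging the two ends. In
particular, $\pi_1(\Sigma_k)$ has index two in the fundamental group of either
side.

\begin{lem}\label{lem_sep}
The metric \eqref{metric} is separable on $T$.
\end{lem}

\begin{proof}
The volume density is $PQR$. The functions $R$, $Q$, $P$ do not depend on $x$,
$y$, $z$, respectively. Hence
\[
\Delta_{g_\e}=(PQR)^{-1}\big(R\,\p_x^2+Q\,\p_y^2+P\,\p_z^2\big).
\]
Take $\rho=PQ$ and $d\mu=R\,dy\,dz$. Write $b_y=b(y)$, $b_z=b(z)$, and
\[
L_y=-\p_y^2-\la b_y^2,\qquad L_z=-\p_z^2-\la b_z^2 .
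\]
Since $PQ=b_yb_z+a(b_y-b_z)-a^2$, we obtain
\[
\rho\,(-\Delta_{g_\e}-\la)=-\p_x^2+A_0+a(x)A_1+\la a(x)^2,
\]
where
\[
A_0=R^{-1}(b_zL_y+b_yL_z),\qquad A_1=R^{-1}(L_y-L_z).
\]
Both operators are real and symmetric in $L^2(F,\mu)$, and $A_0$ is elliptic.

We claim that they commute. For $u\in C^\infty(F)$,
\[
L_yu=A_0u+b_yA_1u,\qquad L_zu=A_0u-b_zA_1u .
\]
Apply $L_z$ to the first identity and $L_y$ to the second. As $L_yL_z=L_zL_y$, we
get
\[
(L_y-L_z)A_0u=(b_zL_y+b_yL_z)A_1u ,
\]
that is, $A_1A_0u=A_0A_1u$. So $A_1$ acts as a real symmetric operator on each
of the finite-dimensional eigenspaces of $A_0$. This gives the required basis.
\end{proof}

By Lemmas \ref{lem_data} and \ref{lem_sep}, the metrics $g_\e$ and $g'_\e$ on $M$
have the same Dirichlet and the same Neumann spectral data on
$\Sigma_1\cup\dots\cup\Sigma_N$. For $m>3$ we multiply $M$ and the $\Sigma_k$ by
the flat torus $\R^{m-3}/\Z^{m-3}$. Taking products of eigenfunctions, we see
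that the data still agree.

\subsection{The metrics are not isometric}
Put $B=\beta''$. We use the following property of this function:
\begin{equation}\label{rigid}
B(\sigma\theta+c)\equiv\sigma'B(\theta),\quad \sigma,\sigma'\in\{\pm1\}
\quad\Longrightarrow\quad \sigma=\sigma' .
\end{equation}
Indeed, $B$ is odd, so otherwise we would have $B(\theta+c')\equiv-B(\theta)$ for
some $c'$. This requires $e^{2\pi ic'}=e^{4\pi ic'}=-1$, which is impossible.

\begin{lem}\label{lem_noniso}
For all small $\e>0$, the manifolds $(M,g_\e)$ and $(M,g'_\e)$ are not
isometric. The same is true of their products with $\R^{m-3}/\Z^{m-3}$.
\end{lem}

\begin{proof}
In the orthonormal coordinates $(x,\sqrt2\,y,\sqrt2\,z)$ of $g_0$, the metric
$g_\e$ is diagonal with entries $1+\e k_i+O(\e^2)$, where
\begin{align*}
k_1&=\beta(y)+\beta(z),\\
k_2&=\tfrac32\beta(y)+\tfrac12\beta(z)-\beta(x),\\
k_3&=\tfrac12\beta(y)+\tfrac32\beta(z)+\beta(x).
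\end{align*}
The sectional curvatures of the coordinate planes are $\e\kappa_{ij}+O(\e^2)$,
with $\kappa_{ij}=-\frac12(\p_i^2k_j+\p_j^2k_i)$. Thus
\[
\kappa_{12}=\tfrac12B(x)-\tfrac14B(y),\quad
\kappa_{13}=-\tfrac12B(x)-\tfrac14B(z),\quad
\kappa_{23}=-\tfrac18\big(B(y)+B(z)\big).
\]
The tensor $Z=\lim_{\e\to0}\e^{-1}\Ric(g_\e)$ therefore satisfies
\begin{equation}\label{ricci}
\tr Z=-\tfrac34\big(B(y)+B(z)\big),\qquad
Z_{22}-Z_{33}=B(x)-\tfrac14\big(B(y)-B(z)\big).
\end{equation}
For the corresponding tensor $Z'$ of $g'_\e$, the term $B(x)$ changes sign.

Suppose that there are isometries $f_\e$ from $g_\e$ to $g'_\e$ for a sequence
$\e\to0$. An isometry is determined, through the exponential maps, by its
$1$-jet at a point. Hence a subsequence converges in $C^1$ to an isometry $f$ of
$g_0$, and $f^*Z'=Z$. Lift $f$ to an affine isometry of $\R^m$, and let
$f_1,f_2,f_3$ be its $x,y,z$ components.

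The first formula in \eqref{ricci} gives
\[
B(f_2)+B(f_3)=B(y)+B(z).
\]
The covectors $df_2$, $df_3$ are orthogonal and have the same length as $dy$.
Comparing frequencies and using \eqref{rigid}, we find that $(df_2,df_3)$ is
$(dy,dz)$ or $(dz,dy)$, and that $B(f_2),B(f_3)$ equal $B(y),B(z)$ in the
corresponding order.

In the first case the second formula in \eqref{ricci} gives $B(f_1)=-B(x)$, so
$df_1=-dx$ by \eqref{rigid}. In the second case it gives $B(f_1)=B(x)$, so
$df_1=dx$. Thus the linear part of $f$ sends $(2N,1,-1)$ to $\pm(2N,-1,1)$.

Since $f$ normalizes the deck group, its linear part preserves the lattice of
translations. Hence $(2N,-1,1)\in\mathcal L$, and so $(0,2,-2)\in\mathcal L$.
This is false, because every vector $(0,y,z)\in\mathcal L$ has $y-z\in6\Z$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
For the first assertion take $N=1$ and $\Sigma=\Sigma_1$. For the second
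assertion with $m\ge3$, take $N=2$, $S_1=\{\pi<1\}$ and $S_2=\{\pi>2\}$.

It remains to treat the second assertion for $m=2$. Let
\[
M=\R^2/\langle(4,1),(0,3)\rangle,\qquad
g_\e=\big(1+\e\beta(x)+2\e\beta(y)\big)(dx^2+dy^2),\qquad g'_\e=s^*g_\e .
\]
The metric $g_\e$ is separable on $T=(\R/12\Z)\times(\R/3\Z)$, with $d\mu=dy$ and
\[
A_\la(x)=-\p_y^2-\la\big(1+2\e\beta(y)\big)-\la\e\beta(x).
\]
Lemma \ref{lem_data} gives (a) on the four circles $\{x\in\Z\}$ in $M$. They bound
the sets $S_1=\{0<x<1\}$ and $S_2=\{2<x<3\}$, with $x$ taken modulo $4$.

The Gauss curvature of $g_\e$ is $-\frac\e2(B(x)+2B(y))+O(\e^2)$. If (b) failed,
the argument of Lemma \ref{lem_noniso} would give a Euclidean isometry
$(f_1,f_2)$ whose linear part preserves the lattice, and such that
\[
-B(f_1)+2B(f_2)=B(x)+2B(y).
\]
Comparing frequencies and amplitudes, and using \eqref{rigid}, we get $df_1=-dx$
and $df_2=dy$. But $(-4,1)$ is not in the lattice. This proves the theorem.
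\qed

\section{The Taylor series of the metric on $\Sigma$. Theorem \ref{thm2}}
\label{sec_taylor}

\subsection{The part of the symbol given by the data}
Let $\Gamma\subset\Sigma$ be a small coordinate ball. In each of the two
manifolds, choose a smooth domain whose boundary contains $\Gamma$. We apply
\eqref{single} and \eqref{sum} with $\la=-1$ to the product of the manifold with
a circle $S^1$. The Dirichlet spectral data of this product on $\Gamma\times S^1$
are determined by \eqref{data}. The operator $\Lambda^+_{-1}+\Lambda^-_{-1}$ is
elliptic and is the inverse of $\mathcal S_{-1}$. So its full symbol over
$\Gamma\times S^1$ is the same for both manifolds.

We recall how this symbol is computed; see \cite{LU} and \cite[Section 8]{DKSU}.
Let $\xi$ and $\tau$ be the variables dual to $x$ and to the coordinate on $S^1$.
Put
\[
\omega=\big(h^{ij}\xi_i\xi_j+\tau^2\big)^{1/2},\qquad
\eta=\tfrac12\p_r\log\det h .
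\]
The Dirichlet-to-Neumann map of the side $r>0$ has the symbol $\ell|_{r=0}$. Here
$\ell\sim\sum_{j\ge0}\ell_j$, the term $\ell_j$ is homogeneous of degree $1-j$ in
$(\xi,\tau)$, $\ell_0=\omega$, and
\begin{equation}\label{riccati}
\sum_\alpha\frac1{\alpha!}\,\p_\xi^\alpha\ell\;D_x^\alpha\ell-\p_r\ell-\eta\,\ell
=\omega^2+q_1+1 .
\end{equation}
The term $q_1$ is the first order part of the symbol of $-\Delta_{h(r)}$. It is
linear in $\xi$ and in the first $x$-derivatives of $h$.

Solving \eqref{riccati} recursively, we see that $\ell_j$ is a finite sum of
monomials. Each monomial is a product of a power of $\omega$, components of
$\xi$, entries of $h$ and $h^{-1}$, and entries of derivatives
$\p_r^k\p_x^\alpha h^{-1}$. The orders $k+|\alpha|$ of these derivatives add up to
at most $j$.

We now set $r=0$ and $\omega=1$. Then $\xi$ ranges over the unit ball, and
$\ell_j$ becomes a polynomial in $\xi$. Write
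\[
H_k=\p_r^k(h^{-1})|_{r=0},
\]
and regard $H_k$ as a quadratic form $H_k(\xi)$ depending on $x$. The symbol for
the side $r<0$ is obtained by replacing $H_k$ with $(-1)^kH_k$. Let
$\ell_j^{\rm ev}$ be the sum of those monomials of $\ell_j$ in which the total
number of $r$-derivatives is even. The sum of the two symbols is
$2\sum_j\ell_j^{\rm ev}$. We conclude that
\begin{equation}\label{even}
\ell_j^{\rm ev}=(\ell_j')^{\rm ev}\quad\text{on }\Gamma,\qquad j\ge0 .
\end{equation}

\begin{lem}\label{lem_coeff}
Let $j\ge1$. The monomials of $\ell_j$ that contain $H_j$ add up to
\[
2^{-j-1}H_j(\xi)+(\text{a term independent of }\xi).
\]
Let $p,q\ge1$ and $p+q=j$. The monomials whose differentiated factors are one
entry of $H_p$ and one entry of $H_q$ add up to
\[
-c_{pq}H_p(\xi)H_q(\xi)+(\text{a polynomial of degree at most $2$ in }\xi),
\]
where $c_{pq}>0$ depends only on $p$ and $q$.
\end{lem}

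\begin{proof}
These monomials contain $j$ derivatives, all with respect to $r$. So they receive
no contribution from $q_1$, from the constant $1$, or from the terms with
$\alpha\ne0$ in \eqref{riccati}. They can thus be computed from the equation
\[
\ell^2-\p_r\ell-\eta\,\ell=\omega^2 .
\]
At $r=0$, $\omega=1$, its formal solution consists of polynomials in the
quantities $\p_r^k\omega^2=H_k(\xi)$ and $\p_r^k\eta$. The latter do not depend on
$\xi$. Hence the terms of highest degree in $\xi$ are obtained by setting
$\eta=0$.

Write $\omega^2=1+v(r)$ with $v(0)=0$, and expand
$\ell=1+\ell^{(1)}+\ell^{(2)}+\cdots$ in powers of $v$. With
$J=(2-\p_r)^{-1}=\sum_{k\ge0}2^{-k-1}\p_r^k$, we get
\[
\ell^{(1)}=Jv,\qquad \ell^{(2)}=-J\big((Jv)^2\big).
\]
The first formula gives the coefficient $2^{-j-1}$. All coefficients of $J$ are
positive, so in the second formula every product $\p_r^pv\,\p_r^qv$ has a strictly
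negative coefficient.
\end{proof}

\subsection{Recovery of the derivatives}

\begin{lem}\label{lem_jets}
Every non-empty open subset of $\Sigma$ contains a non-empty open set on which,
after possibly reversing the normal in $M'$, we have $H_k=H'_k$ for all $k$.
\end{lem}

\begin{proof}
Take $\Gamma$ inside the given set. We know that $H_0=H_0'$. Let $n$ be the least
odd number such that $H_n$ or $H'_n$ is not identically zero on $\Gamma$, and put
$n=\infty$ if there is none. If $n<\infty$, we shrink $\Gamma$ to a ball on which
one of $H_n$, $H_n'$ vanishes nowhere.

We prove by induction on even $j$ that, on $\Gamma$,
\begin{equation}\label{induction}
H_k=H'_k\quad\text{for even }k\le j\text{ and for odd }k\le j-n .
\end{equation}
This holds for $j=0$. Suppose that it holds for $j-2$. The equalities then also
hold for all tangential derivatives.

A non-zero monomial of $\ell_j^{\rm ev}$ that contains a factor of odd order in
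$r$ contains at least two such factors, each of order at least $n$. Hence an odd
order $k$ can occur only if $k\le j-n$. The order $k=j-n$ occurs only in the
monomials formed from $H_n$ and $H_{j-n}$, and these are present only if
$j\ge2n$. By the induction hypothesis, all monomials cancel in \eqref{even}
except these and the ones containing $H_j$.

Let $j\ge2n$. By Lemma \ref{lem_coeff}, the part of \eqref{even} of degree four
in $\xi$ gives
\[
H_n(\xi)H_{j-n}(\xi)=H'_n(\xi)H'_{j-n}(\xi).
\]
If $j=2n$, it follows that $H'_n=\pm H_n\ne0$ at each point. The sign is constant
on $\Gamma$, and we make it positive by reversing the normal in $M'$ if
necessary. This does not affect the earlier steps. If $j>2n$, we already know
that $H'_n=H_n\ne0$, and we cancel this polynomial. In both cases
$H_{j-n}=H'_{j-n}$.

Thus, for every even $j$, only the monomials containing $H_j$ are left in
\eqref{even}. Their part of degree two in $\xi$ gives $H_j=H'_j$. This proves
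\eqref{induction}. If $n=\infty$, the odd coefficients vanish for both metrics.
\end{proof}

By Lemma \ref{lem_jets}, the conclusion of Theorem \ref{thm2} holds on a dense
subset of $\Sigma$. Each of its two alternatives is a closed condition on $p$, so
it holds everywhere. This proves Theorem \ref{thm2}.

\section{Real-analytic manifolds. Theorem \ref{thm3}}\label{sec_an}

\subsection{Local isometries}
Near a point of $\Sigma$, choose unit normals in $M$ and $M'$. Let $\Psi$ be the
map between the two manifolds that is the identity in the coordinates $(r,x)$. We
say that the choice of normals is \emph{good at $p$} if $\Psi^*g'-g$ vanishes to
infinite order at $p$. By Theorem \ref{thm2}, there is a good choice at every
point.

By (A1), a good choice gives an isometry $\Phi$ defined near $p$. By (A2), it
extends to an isometry of the universal covers. This proves the first assertion
of Theorem \ref{thm3}.

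\begin{lem}\label{lem_curve}
Suppose that a choice of normals is good at all points of a short smooth curve
$c$ in $\Sigma$ starting at $p$. Then $\Phi$ is the identity on $c$.
\end{lem}

\begin{proof}
Along $c$, both $\Phi$ and $\Psi$ preserve the metric to first order, and hence
preserve parallel transport. Also $d\Phi_p=d\Psi_p$. So the curves $\Phi\circ c$
and $\Psi\circ c$ have the same development in $T_pM'$. A curve is determined by
its development, and $\Psi$ is the identity on $\Sigma$.
\end{proof}

\begin{lem}\label{lem_global}
Suppose that a local isometry $\Phi$ satisfies $\phi'_j\circ\Phi=\phi_j$ on a
non-empty open set for all $j$. Then it extends to an isometry $M\to M'$ that is
the identity on $\Sigma$.
\end{lem}

\begin{proof}
The eigenfunctions are analytic, so the identities persist when $\Phi$ is
continued along a path. The $\phi_j'$ separate the points of $M'$. Hence the
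continuation is single-valued, and it is the identity on $\Sigma$. It is a
covering map, and it is injective because the $\phi_j$ separate the points of
$M$.
\end{proof}

\subsection{Non-analytic hypersurfaces}
We prove (i). Suppose that there is no isometry $M\to M'$ equal to the identity
on $\Sigma$. We must show that $\Sigma$ is analytic in $M$. By Lemma
\ref{lem_global}, for each local isometry $\Phi$ one of the analytic functions
\[
u=\phi_j-\phi_j'\circ\Phi
\]
is not identically zero. It vanishes at all points of $\Sigma$ fixed by $\Phi$.

Let $O\subset\Sigma$ be the open set of points $p$ at which $h(r,x)-h(-r,x)$ has a
non-zero Taylor series. At a point of $O$, exactly one of the two choices of the
normal in $M'$ is good. Being good is a closed condition, so this choice is
locally constant on $O$.

If $O=\emptyset$, then $\Sigma$ is totally geodesic, and hence analytic. If
$O=\Sigma$, then by Lemma \ref{lem_curve} a non-zero analytic function $u$
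vanishes on $\Sigma$ near any given point. So $\Sigma$ is analytic by (A3).

In the remaining case, since $\Sigma$ is connected, there are an open coordinate
ball $D\subset O$ and a point $p\in\p D\setminus O$. We show that this is
impossible. One choice of normals is good on all of $\overline D$. By Lemma
\ref{lem_curve}, the corresponding isometry $\Phi$ at $p$ fixes the points of $D$
near $p$. So a non-zero analytic function $u$ vanishes on $D$ near $p$.

Since $p\notin O$, we may also apply (A1) to the map $r\mapsto-r$ in $M$. This
gives an isometric reflection near $p$. Its fixed set
$\Sigma_0=\exp_p(T_p\Sigma)$ is an analytic hypersurface that has contact of
infinite order with $\Sigma$ at $p$. No open piece of $D$ lies in $\Sigma_0$,
because along such a piece $h$ would be even in $r$.

Write $u=\varrho^kv$, where $\varrho$ is an analytic defining function of
$\Sigma_0$ and $v$ is analytic with $v|_{\Sigma_0}\not\equiv0$. Near $p$, the
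function $\varrho$ is non-zero on a dense subset of $D$, so $v$ vanishes on $D$.
Hence $v|_\Sigma$ vanishes to infinite order at $p$, and so does $v|_{\Sigma_0}$.
By analyticity $v|_{\Sigma_0}\equiv0$, a contradiction. This proves (i).

\subsection{Analytic hypersurfaces}
By (i), applied to both manifolds, we may assume in (ii) and (iii) that $\Sigma$
is analytic in $M$ and in $M'$. The identification of its two copies is an
isometry between analytic Riemannian manifolds, so it is analytic.

Consider (ii). By Lemmas \ref{lem_jets} and \ref{lem_curve}, there is a local
isometry that fixes an open piece of $\Sigma$. By (A2) it extends to a Riemannian
covering $M\to M'$. The volumes are equal, so this is an isometry. By analyticity
it fixes all of $\Sigma$.

Consider (iii). Now $\Sigma$ is two-sided in both manifolds, and $h$, $h'$ are
analytic on $(-\delta,\delta)\times\Sigma$ for some $\delta>0$. By Lemma
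\ref{lem_jets}, they coincide after a suitable choice of the normals. Thus $\Psi$
is an isometry between collars of $\Sigma$. Let $S'$ be the component of
$M'\setminus\Sigma$ into which it maps the half of the collar lying in $S$.

Every loop in $\overline S$ based on $\Sigma$ is homotopic to a loop in $\Sigma$.
So, by (A2), $\Psi$ extends to a single-valued local isometry $\Phi$ from a
neighbourhood of $\overline S$ to $M'$.

For $q\in M'\setminus\Sigma$, let $n(q)$ be the number of points of
$\Phi^{-1}(q)$ in $S$. The map
\[
\Phi:\ S\setminus\Phi^{-1}(\Sigma)\to M'\setminus\Sigma
\]
is a proper local diffeomorphism. Hence $n$ is constant on each of the two
components of $M'\setminus\Sigma$. Let $q_0$ be a point of $\Sigma\subset M'$. It
has exactly one preimage on $\p S$ and some number $k\ge0$ of preimages in $S$.
Counting the preimages of points near $q_0$, we find that $n=k+1$ on $S'$ and
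$n=k$ on the other component. In particular, $k$ does not depend on $q_0$. It
follows that
\[
k\vol(M')+\vol(S')=\vol(S)<\vol(M)=\vol(M').
\]
Hence $k=0$, and $\Phi$ is an isometry from $\overline S$ onto $\overline{S'}$
that fixes $\Sigma$.

We finish as in \cite[Example 2.1]{KrKL}. The Dirichlet-to-Neumann maps of
$\overline S$ and $\overline{S'}$ agree. By \eqref{single} and \eqref{sum}, so do
those of $M\setminus S$ and $M'\setminus S'$, for all $\la<0$. Therefore these two
manifolds are related by an isometry that fixes $\Sigma$. Near $\Sigma$, both
isometries are the identity in the coordinates $(r,x)$. So they fit together to
an isometry $M\to M'$. This proves Theorem \ref{thm3}. \qed

\section{Further remarks and open problems}\label{sec_rem}

\begin{rem}
The particular function $\beta$ was needed only to prove that the metrics are not
isometric. The equality of the data holds for \eqref{metric} with any smooth
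$1$-periodic functions $a$ and $b$ such that $a$ is odd and $\min b>\max|a|$.
Also, $N$ is arbitrary. So in dimension $m\ge3$ there is no number $N$ such that
Dirichlet spectral data on $N$ disjoint separating hypersurfaces always determine
the manifold.
\end{rem}

\begin{rem}
The failure of uniqueness is not caused by a mirror symmetry of $M$ in $\Sigma$.
Since $\beta'(0)\neq0$, the second fundamental form of the hypersurfaces
$\Sigma_k$ vanishes nowhere. The reflection $s$ is an isometry between the
universal covers of $(M,g_\e)$ and $(M,g_\e')$, as Theorem \ref{thm3} predicts,
but it does not normalize $\mathcal G$.
\end{rem}

\begin{rem}
Two questions are not settled here. The first is (Q2) for surfaces. For analytic
surfaces, Theorem \ref{thm3} gives uniqueness whenever the separating curve is
not analytic or bounds a disc, and we have no counterexample in the remaining
case. The second is whether case (iii) of Theorem \ref{thm3} holds for all smooth
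metrics, for instance when $\Sigma$ bounds a ball. By Theorem \ref{thm2}, the two
metrics in a counterexample would have to agree, up to reflection, to infinite
order at every point of $\Sigma$.
\end{rem}

\end{document}
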